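# Bernstein–Sato roots without gradings or Frobenius splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffries, Núñez-Betancourt and Quinlan-Gallego proved that an ideal in a graded ring of finite F-representation type has finitely many Bernstein–Sato roots, and that these are rational if the ring is also F-split. We remove both the grading and the splitting: finiteness and rationality hold in every noetherian F-finite ring of finite F-representation type, and in its F-finite pure subrings. We give sharp bounds for the roots and prove a converse to their finiteness theorem. We also construct a strongly F-regular ring with an ideal for which every p-adic integer is a Bernstein–Sato root. This answers a question of theirs in the negative.

## 1. Introduction

All rings are nonzero, commutative, noetherian and F-finite, of characteristic $p>0$. We write $F$ for the Frobenius map, and put
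$$D^{(e)}=D^{(e)}_R=\operatorname{End}_{R^{p^e}}(R),\qquad D_R=\bigcup_e D^{(e)}.$$
Throughout, $\mathfrak a\subseteq R$ is an ideal generated by $r\ge1$ elements, and $\mathfrak a^n=R$ for $n\le 0$.

Following [JNQ], the set of *differential jumps of level $e$* is
$$B(e)=B_{\mathfrak a}(e)=\{n\ge0:\ D^{(e)}\mathfrak a^n\neq D^{(e)}\mathfrak a^{n+1}\}.$$

- A *Bernstein–Sato root* is a limit in $\mathbb Z_p$ of a sequence $\nu_e\in B(e)$. The set of roots is $\operatorname{BSR}(\mathfrak a)$.
- A *differential threshold* is a limit in $\mathbb R$ of a sequence $\nu_e/p^e$ with $\nu_e\in B(e)$. The set of thresholds is $\Lambda=\Lambda(\mathfrak a)$. We call it *discrete* if it meets every bounded interval in a finite set.
- The ideal $\mathfrak a$ is *(Bernstein–Sato) admissible* if $\#(B(e)\cap[0,rp^e))$ is bounded independently of $e$.

For a module $G$, let $\operatorname{add}G$ be the class of direct summands of finite direct sums of copies of $G$. We say that $R$ has *finite F-representation type* (FFRT) if there is a finitely generated module $G$ with $F^e_*R\in\operatorname{add}G$ for all $e\geq 0$. This includes the notions in [SV] and [TT]. By Kunz's theorem it also includes all regular rings.

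### Previous results

For nonzero ideals in regular domains, the roots are finite in number, rational and negative, by work of Mustață, Bitoun and Quinlan-Gallego [Mu, Bi, QG]. For singular rings, the best results I know are the main theorems of [JNQ]:

- **[JNQ, Theorem A and Corollary 6.8].** Every ideal is admissible if $R$ is a direct summand of a regular ring, or of a finitely generated positively graded algebra over a field with graded FFRT.
- **[JNQ, Theorem B].** An admissible ideal has finitely many roots. If $R$ is F-split, they are rational and lie in $[-r,0]$.

Later work [BQ, TXZ, Ta] extends the theory in other directions.

The related F-jumping numbers are discrete for homogeneous ideals in strongly F-regular graded FFRT rings [TT]. They are discrete and rational in the log $\mathbb Q$-Gorenstein case [ST], but can be irrational in general [Aj].

### New results

The following invariant replaces F-splitting.

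**Definition.** The *splitting lag* $h(R)$ is the least $h\ge0$ for which there is an additive map $\psi:R\to R$ with
$$\psi(1)=1,\qquad \psi(x^{p^{h+1}}y)=x^{p^h}\psi(y)\quad\text{for all }x,y\in R. \tag{1.1}$$
If there is no such $h$, put $h(R)=\infty$. Thus $h(R)=0$ exactly when $R$ is F-split.

**Theorem 1.** *Let $R$ have FFRT, or more generally be a pure subring of a ring with FFRT. Then $h(R)<\infty$ and every ideal $\mathfrak a\subseteq R$ is admissible. The set $\operatorname{BSR}(\mathfrak a)$ is finite,*
$$\operatorname{BSR}(\mathfrak a)\subseteq\mathbb Q\cap\big[-r,\ r(p^{h(R)}-1)\big],$$
*and $\Lambda(\mathfrak a)$ is a discrete set of rational numbers.*

The ring need not be graded, of finite type over a field, reduced, or F-split. Rationality of the roots is new even for graded FFRT rings that are not F-split. Two families now covered in full are the following.

- One-dimensional complete local domains with finite or algebraically closed residue field. These have FFRT by [Sh].
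- Hypersurfaces $R=S[z]/(z^{p^a}-f)$, with $S$ regular and $f\in S$ arbitrary (compare [Sh]). Here $F^a$ factors as $R\to S\subseteq R$, and $F^e_*R$ is a projective $S$-module for $e\ge a$. Hence $R$ has FFRT.

By [JNQ, Proposition 5.12], $\Lambda(\mathfrak a)$ contains all F-thresholds of $\mathfrak a$. If $R$ is strongly F-regular, it also contains all F-jumping numbers. So these sets are discrete and rational for the rings of Theorem 1.

**Theorem 2.** *Suppose $h=h(R)<\infty$. This holds, for example, if $R$ is F-split, has FFRT, or is a simple $D_R$-module.*

*(a) The following are equivalent:*

1. *$\mathfrak a$ is admissible;*
2. *$\Lambda(\mathfrak a)$ is discrete;*
3. *$\operatorname{BSR}(\mathfrak a)$ is finite;*
4. *$\operatorname{BSR}(\mathfrak a)\subseteq\mathbb Q\cap[-r,\,r(p^h-1)]$.*

*(b) If $R$ is F-split and $D_R$-simple, for instance a strongly F-regular domain, then every root of a nonzero admissible ideal is strictly negative.*

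Both endpoints in (4) are attained (Remark 5.4). For $h=0$, the implications from (1) to the other conditions, and (2)⇒(1), are in [JNQ]. The implications (3)⇒(1) and (4)⇒(1) are new even then.

Question 4.22 of [JNQ] asks whether $0\notin\operatorname{BSR}(\mathfrak a)$ for every nonzero ideal of a $D_R$-simple ring. Theorem 2(b) gives a positive case. In general the answer is no, even for strongly F-regular rings.

**Theorem 3.** *Let $k$ be algebraically closed of characteristic $p$. Let $\rho_1,\dots,\rho_d\in k$ be distinct, with $d\ge 2p^4$, and put*
$$R=k[x,y,u,v]\Big/\Big(uv-\prod_{i=1}^d(x-\rho_iy)\Big).$$
*Then $R$ and $R\otimes_kR$ are strongly F-regular domains, and:*

*(a) the ideal $(u)\subseteq R$ has uncountably many Bernstein–Sato roots and uncountably many differential thresholds;*

*(b) the ideal $\mathfrak b=(u\otimes1,\,1\otimes u)\subseteq R\otimes_kR$ has $\operatorname{BSR}(\mathfrak b)=\mathbb Z_p$.*

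Thus FFRT cannot be replaced by strong F-regularity in Theorem 1, even for three-dimensional hypersurfaces. The non-admissible example in [JNQ, Example 9.1] is a cone over an elliptic curve, which is neither strongly F-regular nor $D_R$-simple.

I do not know whether an admissible ideal can have an irrational root when $h(R)=\infty$.

## 2. Preliminaries

If $q$ is a power of $p$ and $m\in\mathbb Z$, the pigeonhole principle gives
$$\mathfrak a^{mq+(r-1)(q-1)}\subseteq(\mathfrak a^m)^{[q]}\subseteq\mathfrak a^{mq}. \tag{2.1}$$
We have $D^{(e)}\subseteq D^{(e+1)}$, and $\mathfrak a^n=\mathfrak a^{[p^e]}\mathfrak a^{n-p^e}$ for $n\ge rp^e$. Hence, as in [JNQ, §3],
$$B(e+1)\subseteq B(e),\qquad\qquad n\in B(e),\ n\ge rp^e\ \Longrightarrow\ n-p^e\in B(e). \tag{2.2}$$
Directly from the definition of $B(e)$,
$$I\subseteq\mathfrak a^s,\quad J\supseteq\mathfrak a^{t+1},\quad I\not\subseteq D^{(e)}J\quad\Longrightarrow\quad B(e)\cap[s,t]\ne\varnothing. \tag{2.3}$$

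We will twice use the following observation.

$(*)$ If $G\subseteq\mathbb R$ satisfies $pG\subseteq G$ and has finite image in $\mathbb R/\mathbb Z$, then $G\subseteq\frac1N\mathbb Z$ for some integer $N\geq1$.

Indeed, each $\lambda\in G$ satisfies $(p^i-p^j)\lambda\in\mathbb Z$ for some $i\ne j$, and there are only finitely many classes.

**Lemma 2.1.**

1. *The ideal $\mathfrak a$ is admissible if and only if the size of the image of $B(e)$ in $\mathbb Z/p^e$ is bounded.*
2. *If $n_j\in B(e_j)$, $e_j\to\infty$, and $n_j\to\alpha$ in $\mathbb Z_p$, then $\alpha\in\operatorname{BSR}(\mathfrak a)$.*
3. *If $\mathfrak a$ is admissible, then $\Lambda$ is discrete. If $\Lambda$ is discrete, then $\Lambda\subseteq\frac1N\mathbb Z$ for some $N$.*

*Proof.* Parts 1 and 2 follow from (2.2).

Thresholds that are distinct modulo $\mathbb Z$ come from jumps that are distinct modulo $p^e$ for $e\gg0$. So if $\mathfrak a$ is admissible, $\Lambda$ is finite modulo $\mathbb Z$, and hence discrete.

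By (2.2), $p\Lambda\subseteq\Lambda$, and $\lambda-1\in\Lambda$ whenever $\lambda\in\Lambda$ and $\lambda>r$. Thus a discrete $\Lambda$ is finite modulo $\mathbb Z$, and $(*)$ applies. ∎

**Lemma 2.2.** *Let $J_h\subseteq R$ be the sum of the images of all $R$-linear maps $F^{h+1}_*R\to F^h_*R$. If $J_h=R$, then $h(R)\le h$. If $R$ is $D_R$-simple, then $h(R)<\infty$.*

*Proof.* If $1=\sum_j\psi_j(y_j)$ for such maps $\psi_j$, then $\psi(y)=\sum_j\psi_j(y_jy)$ satisfies (1.1).

Each $J_h$ is stable under $D^{(h)}$, and $J_h\subseteq J_{h+1}$. So $\bigcup_hJ_h$ is a $D_R$-submodule of $R$. The module $F_*R$ is finitely generated with full support, so $\operatorname{Ass}\operatorname{Hom}_R(F_*R,R)=\operatorname{Ass}R\neq\varnothing$. Thus $J_0\ne0$. If $R$ is $D_R$-simple, it follows that $1\in J_h$ for some $h$. ∎

## 3. A finiteness theorem for Cartier operations

The proof for graded FFRT rings in [JNQ] rests on degree bounds. This section supplies a substitute that uses only the noetherian property.

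Let $L$ be a finitely generated module over a ring $A$, and let $q>1$ be a power of $p$. Let $\Phi$ be any set of additive maps $\varphi:L\to L$ with $\varphi(x^qy)=x\varphi(y)$ for $x\in A$ and $y\in L$. For a submodule $N\subseteq L$, put
$$TN=\sum_{\varphi\in\Phi}\varphi(N).$$
We call $T$ a *Cartier operation of degree $q$*. It sends submodules to submodules, preserves inclusions, and satisfies $T(x^qN)=x\,TN$. It commutes with localization, via $\varphi(y/s^q)=\varphi(y)/s$.

The next lemma is due to Gabber [Ga] and, in this form, Blickle [Bl]. We include the short proof.

**Lemma 3.1.** *The chain $L\supseteq TL\supseteq T^2L\supseteq\cdots$ stabilizes.*

*Proof.* The closed sets $\operatorname{Supp}(T^iL/T^{i+1}L)$ decrease. So they equal a fixed set $Z$ for all $i\ge i_0$. Suppose $Z\ne\varnothing$, and localize at a minimal prime $P$ of $Z$.

Put $N=T^{i_0}L$. The annihilator $I$ of $N/TN$ is $P$-primary. For $x\in I$,
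$$x^2N\subseteq x\,TN=T(x^qN)\subseteq T(x^2N).$$
Iterating gives $x^2N\subseteq T^jN$ for all $j$. Hence $N/\bigcap_jT^jN$ has finite length. The localized chain therefore stabilizes, contradicting $P\in Z$. ∎

**Proposition 3.2.** *Let $C$ be a Cartier operation of degree $p$ on $L$, and let $f\in A$. The number of integers $n\in[0,p^e)$ with $C^e(f^nL)\ne C^e(f^{n+1}L)$ is bounded independently of $e$.*

The plan of treating rational and irrational exponents separately comes from the proofs for principal ideals in regular rings [BMS, KLZ].

*Proof.* In Steps 1–3 we assume $CL=L$. For $t=n/p^e\ge0$, the submodule $L(t)=C^e(f^nL)$ then depends only on $t$. It decreases as $t$ increases, and
$$L(t)=C\,L(pt),\qquad L(t+1)=f\,L(t). \tag{3.1}$$
The argument of $L(\cdot)$ always lies in $\mathbb Z[1/p]_{\ge0}$.

Call a real number $\lambda>0$ a *break* if $L(\cdot)$ is nonconstant on every neighbourhood of $\lambda$. Call $\lambda\ge0$ *tame* if $L(\cdot)$ takes finitely many values on some neighbourhood of $\lambda$.

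*Step 1. If every point of $[0,1]$ is tame, then $L(\cdot)$ takes finitely many values on $[0,1]$, and every break is rational.*

The first claim follows from compactness. By monotonicity, there are then only finitely many breaks in $(0,1]$. By (3.1), if $\lambda$ is a break then so is $p\lambda$, and so is $\lambda-1$ when $\lambda>1$. Now apply $(*)$.

*Step 2. Every rational $\lambda\ge0$ is tame.*

Since $L$ is noetherian, $L(\cdot)$ is constant on some interval $(\lambda,\lambda+\varepsilon)$. It remains to treat the left side of $\lambda>0$.

By (3.1) we may multiply $\lambda$ by a power of $p$. So assume $\lambda=b/(q-1)$, with $b$ a positive integer and $q=p^a>1$. Then $TN=C^a(f^bN)$ is a Cartier operation of degree $q$, and
$$T^iL=C^{ai}\big(f^{b(1+q+\dots+q^{i-1})}L\big)=L\big(\lambda(1-q^{-i})\big).$$
By Lemma 3.1 and monotonicity, $L(\cdot)$ is constant on some interval $(\lambda-\varepsilon,\lambda)$.

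*Step 3. There are no irrational breaks.*

For irrational $\lambda>0$, consider the closed sets $\operatorname{Supp}(L(s)/L(t))$ with $s<\lambda<t$. They form a downward directed family, so there is a least one, $Z(\lambda)$. Then $\lambda$ is a break if and only if $Z(\lambda)\ne\varnothing$. It is a break for the localization $L_P$ if and only if $P\in Z(\lambda)$.

Suppose an irrational break exists. Choose a prime $P$ of least height in the union of the sets $Z(\mu)$, with $\mu$ irrational. For every irrational $\mu>0$ we then have $Z(\mu)\cap\operatorname{Spec}A_P\subseteq\{P\}$. So $L(s)_P/L(t)_P$ has finite length for suitable $s<\mu<t$, and $\mu$ is tame for $L_P$.

By Step 2, rational points are also tame for $L_P$. Step 1 shows that $L_P$ has no irrational break. This contradicts the choice of $P$.

Steps 2 and 3 show that every point is tame. So $L(\cdot)$ takes finitely many values on $[0,1]$.

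*Step 4. The general case.*

By Lemma 3.1, there is an $l$ such that $L'=C^lL$ satisfies $CL'=L'$. Let $V$ be the number of values of $L'(\cdot)$ on $[0,1]$. For $e\ge l$ and $0\le m\le p^{e-l}$,
$$C^e(f^{p^lm}L)=C^{e-l}(f^mL')=L'(m/p^{e-l}).$$
So fewer than $V$ of the blocks $[p^lm,\,p^l(m+1))\subseteq[0,p^e)$ contain an $n$ as in the statement. Hence there are at most $p^lV$ such $n$. This bound is trivial for $e<l$. ∎

## 4. Rings of finite F-representation type

**Lemma 4.1.** *If $R$ has FFRT, there is a finitely generated module $M$ such that $F^e_*R\in\operatorname{add}M$ for all $e$. For any such $M$, let $C$ be the Cartier operation on $M$ defined by all of $\operatorname{Hom}_R(F_*M,M)$. Then:*

1. *for ideals $I,J$, the equality $C^e(IM)=C^e(JM)$ implies $D^{(e)}I=D^{(e)}J$;*
2. *$h(R)<\infty$.*

*Proof.* The existence of $M$ is the definition of FFRT. As in [TT], for a module $Y$ put
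$$\tau_e(I,Y)=\sum_{\varphi\in\operatorname{Hom}_R(F^e_*R,\,Y)}\varphi(F^e_*I)\subseteq Y.$$
This construction commutes with finite direct sums in $Y$. Hence an equality $\tau_e(I,M)=\tau_{e'}(J,M)$ implies $\tau_e(I,Y)=\tau_{e'}(J,Y)$ for every $Y\in\operatorname{add}M$.

We claim that
$$\tau_e(I,M)=C^e(IM). \tag{4.1}$$
This is clear for $e=0$, so it suffices to prove $\tau_{e+1}(I,M)=C\,\tau_e(I,M)$. The inclusion $\supseteq$ follows by composing maps.

For the other inclusion, use $F^e_*R\in\operatorname{add}M$ to write the identity of $F^e_*R$ as $\sum_j\pi_j\iota_j$, with $\iota_j:F^e_*R\to M$ and $\pi_j:M\to F^e_*R$. Any $\varphi:F^{e+1}_*R\to M$ then satisfies
$$\varphi=\sum_j(\varphi\circ F_*\pi_j)\circ F_*\iota_j.$$
Here $\iota_j(F^e_*I)\subseteq\tau_e(I,M)$ and $\varphi\circ F_*\pi_j\in\operatorname{Hom}_R(F_*M,M)$. This proves (4.1).

Part 1 follows by taking $Y=F^e_*R$, since $\tau_e(I,F^e_*R)=F^e_*(D^{(e)}I)$.

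For part 2, Lemma 3.1 gives an $h$ with $C^hM=C^{h+1}M$. By (4.1), taking $Y=F^h_*R$, we get
$$\tau_{h+1}(R,F^h_*R)=\tau_h(R,F^h_*R)=F^h_*R.$$
Now apply Lemma 2.2. ∎

**Proposition 4.2.** *If $R$ has FFRT, every ideal $\mathfrak a$ is admissible.*

*Proof.* We pass to a principal ideal in the extended Rees algebra, a device used for test modules in [AS]. Take $M$ and $C$ as in Lemma 4.1, and put
$$A=R[\mathfrak az,z^{-1}],\qquad L=\bigoplus_{i\in\mathbb Z}\mathfrak a^{\,i-r+1}M\,z^i\subseteq M[z,z^{-1}].$$
The $A$-module $L$ is generated by $Mz^{r-1}$, so it is finitely generated.

For $\varphi\in\operatorname{Hom}_R(F_*M,M)$, define an additive map on $M[z,z^{-1}]$ by
$$\tilde\varphi(yz^i)=\begin{cases}\varphi(y)z^{i/p}&\text{if }p\mid i,\\0&\text{otherwise.}\end{cases}$$
It satisfies $\tilde\varphi(x^pw)=x\tilde\varphi(w)$ for $x\in A$. It preserves $L$, because (2.1) gives $\mathfrak a^{pi-r+1}\subseteq(\mathfrak a^{i-r+1})^{[p]}$. So these maps define a Cartier operation $\tilde C$ of degree $p$ on $L$.

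On graded submodules, $\tilde C(\bigoplus_i N_iz^i)=\bigoplus_i C(N_{pi})z^i$. With $f=z^{-1}$, we therefore have
$$\tilde C^e(f^nL)=\bigoplus_{i\in\mathbb Z}C^e\big(\mathfrak a^{\,ip^e+n-r+1}M\big)\,z^i.$$

Let $\nu\in B(e)$, and write $\nu=ip^e+n-r+1$ with $0\le n<p^e$. By Lemma 4.1, $C^e(\mathfrak a^\nu M)\ne C^e(\mathfrak a^{\nu+1}M)$. Hence $\tilde C^e(f^nL)\ne\tilde C^e(f^{n+1}L)$.

Proposition 3.2 bounds the number of such $n$. It therefore bounds the number of residues of $B(e)$ modulo $p^e$. By Lemma 2.1, $\mathfrak a$ is admissible. ∎

The first assertion of the next lemma is [JNQ, Theorem 6.7(i)] when the extension splits.

**Lemma 4.3.** *If $R\subseteq S$ is pure, then $B_{\mathfrak a}(e)\subseteq B_{\mathfrak aS}(e)$ and $h(R)\le h(S)$.*

*Proof.* By purity, a finite system of linear equations with coefficients and constants in $R$ is solvable in $R$ if it is solvable in $S$.

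Let $g_1,\dots,g_s$ generate $\mathfrak a^{n+1}$, and let $f\in\mathfrak a^n$. If $n\notin B_{\mathfrak aS}(e)$, then $f=\sum_j\delta_j(g_j)$ with $\delta_j\in D^{(e)}_S$. The $\delta_j$ restrict to $R$-linear maps $F^e_*R\to F^e_*S$.

Fix a finite presentation of $F^e_*R$. The existence of $R$-linear maps $\delta_j$ with $\sum_j\delta_j(g_j)=f$ is then a finite linear system over $R$, whose unknowns are the values of the $\delta_j$ on the generators. It has a solution in $S$, hence in $R$. Thus $f\in D^{(e)}_R\mathfrak a^{n+1}$, and $n\notin B_{\mathfrak a}(e)$.

In the same way, an $R$-linear map $F^{h+1}_*R\to F^h_*S$ with $1\mapsto1$ yields one with values in $F^h_*R$. ∎

Lemmas 4.1 and 4.3 and Proposition 4.2 show that the rings of Theorem 1 have finite splitting lag and that all their ideals are admissible. The assertion about $\Lambda$ follows from Lemma 2.1. The assertions about roots follow from Theorem 2, which we prove next.

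## 5. Rings of finite splitting lag

In this section $h=h(R)<\infty$. Put
$$H=p^h,\qquad c=r(H-1),$$
and fix $\psi$ as in (1.1). The first lemma extends [JNQ, Lemma 3.15], which treats the case $h=0$.

**Lemma 5.1.** *Let $I,J$ be ideals, let $e\ge h$, and let $q=p^a$.*

1. *If $I^{[qH]}\subseteq D^{(e+a)}J^{[q]}$, then $I^{[H]}\subseteq D^{(e)}J$.*
2. *If $I\subseteq D^{(e)}J^{[H]}$, then $I^{[q]}\subseteq D^{(e+a)}J^{[qH]}$.*

*Proof.* By induction it suffices to take $a=1$. Since $e\ge h$, we have $\psi(x^{p^{e+1}}y)=x^{p^e}\psi(y)$. Consequently
$$\psi\circ D^{(e+1)}\circ F\subseteq D^{(e)},\qquad F\circ D^{(e)}\circ\psi\subseteq D^{(e+1)}.$$
Also $\psi(x^{pH})=x^H$ for all $x$.

Let $x\in I$. In case 1, write $x^{pH}=\sum_j\delta_j(y_j^p)$ with $y_j\in J$ and $\delta_j\in D^{(e+1)}$. Then $x^H=\sum_j(\psi\delta_jF)(y_j)$.

In case 2, write $x=\sum_j\delta_j(y_j^H)$ with $y_j\in J$ and $\delta_j\in D^{(e)}$. Then $x^p=\sum_j(F\delta_j\psi)(y_j^{pH})$. ∎

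**Lemma 5.2.** *Let $e\ge h$ and $q=p^a$.*

1. *For each $n\in B(e)$ there is $n'\in B(e+a)$ with $n-c\le n'/q\le n+r$.*
2. *For each $n'\in B(e+a)$ there is $n\in B(e)$ with $|n-n'/q|\le rH$.*

*Proof.* For a power $w$ of $p$, put $m(n,w)=\lceil(n-r(w-1))/w\rceil$. Then
$$n-r(w-1)\le w\,m(n,w)\le n-(r-1)(w-1).$$
So (2.1) gives
$$\mathfrak a^n\subseteq(\mathfrak a^{m(n,w)})^{[w]}\subseteq\mathfrak a^{\,n-r(w-1)}. \tag{5.1}$$

For part 1, put $I=\mathfrak a^{m(n,H)}$ and $J=\mathfrak a^{n+1}$. Since $\mathfrak a^n\subseteq I^{[H]}$ and $n\in B(e)$, we have $I^{[H]}\not\subseteq D^{(e)}J$. Lemma 5.1(1) gives $I^{[qH]}\not\subseteq D^{(e+a)}J^{[q]}$. By (5.1) and (2.1),
$$I^{[qH]}\subseteq\mathfrak a^{q(n-c)},\qquad J^{[q]}\supseteq\mathfrak a^{qn+r(q-1)+1}.$$
Now apply (2.3).

For part 2, put $m=m(n',qH)$ and $l=\lfloor n'/(qH)\rfloor$. Let $I=\mathfrak a^m$ and $J=\mathfrak a^{l+1}$. Then $\mathfrak a^{n'}\subseteq I^{[qH]}$ and $J^{[qH]}\subseteq\mathfrak a^{n'+1}$. Hence $I^{[qH]}\not\subseteq D^{(e+a)}J^{[qH]}$.

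Lemma 5.1(2) gives $I^{[H]}\not\subseteq D^{(e)}J^{[H]}$. By (2.1) and (2.3), there is $n\in B(e)$ with
$$mH\le n\le lH+r(H-1).$$
Finally, $mH\ge n'/q-rH$ and $lH\le n'/q$. ∎

The next proposition says that $B(e)$ and $p^e\Lambda$ stay a bounded distance apart. It does not assume admissibility.

**Proposition 5.3.** *Let $e\ge h$.*

1. *For each $\lambda\in\Lambda$ there is $n\in B(e)$ with $|n-p^e\lambda|\le rH$.*
2. *For each $n\in B(e)$ there is $\lambda\in\Lambda$ with $-r\le n-p^e\lambda\le c$.*

*Proof.* Suppose $\lambda=\lim_j n_j/p^{e_j}$, where $n_j\in B(e_j)$ and $e_j\to\infty$. By Lemma 5.2(2), the distance from $p^e n_j/p^{e_j}$ to $B(e)$ is at most $rH$ once $e_j\geq e$. Passing to the limit, the distance from $p^e\lambda$ to $B(e)$ is at most $rH$.

This proves part 1. Since it holds for every $e\ge h$, it also shows that every such subsequential limit $\lambda$ belongs to $\Lambda$.

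For part 2, Lemma 5.2(1) gives $n_a\in B(e+a)$ with $n_a/p^a\in[n-c,n+r]$ for every $a$. Take for $\lambda$ a subsequential limit of $n_a/p^{e+a}$. ∎

**Proof of Theorem 2.** The listed rings have finite splitting lag by Lemmas 2.2 and 4.1.

*(a)* Lemma 2.1 gives (1)⇒(2).

Assume (2). Then $\Lambda\subseteq\frac1N\mathbb Z$ for some $N$, by Lemma 2.1. Let $\Sigma$ be the finite set $\frac1N\mathbb Z\cap[-r,c]$. By Proposition 5.3(2), every $n\in B(e)$ with $e\ge h$ has the form
$$n=p^e\lambda+\beta,\qquad\lambda\in\tfrac1N\mathbb Z,\quad\beta\in\Sigma.$$
So $B(e)$ meets at most $N\cdot\#\Sigma$ residue classes modulo $p^e$. This gives (1).

Suppose that jumps $\nu_e=p^e\lambda_e+\beta_e$ converge to $\alpha$ in $\mathbb Z_p$. Since $N\lambda_e\in\mathbb Z$, we have $p^e\lambda_e\to0$ in $\mathbb Q_p$. Thus $\beta_e\to\alpha$, and $\alpha\in\Sigma$ because $\Sigma$ is finite. This gives (3) and (4).

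Now assume that (2) fails. We show that there are pairs of roots whose difference is an arbitrarily large integer. This rules out both (3) and (4).

Fix $X>0$. The set $\Lambda$ contains pairs $\lambda>\lambda'$ with arbitrarily small difference. So for infinitely many $e$ there is such a pair with $X<p^e(\lambda-\lambda')\le pX$. For these $e\geq h$, Proposition 5.3(1) gives $n_e,n'_e\in B(e)$ with
$$X-2rH<n_e-n'_e\le pX+2rH.$$
Pass to a subsequence on which $n_e-n'_e$ is a constant $b$ and $n'_e$ converges in $\mathbb Z_p$, say to $\alpha$. By Lemma 2.1(2), both $\alpha$ and $\alpha+b$ are roots. Since $b>X-2rH$ and $X$ was arbitrary, the claim follows.

*(b)* Here $H=1$ and $c=0$. Choose $0\ne x\in\mathfrak a$. By $D_R$-simplicity, there are $a$ and $\delta\in D^{(a)}$ with $\delta(x)=1$. Put $q=p^a$. Since $y^q=\delta(xy^q)$ for all $y$, we have
$$(\mathfrak a^n)^{[q]}\subseteq D^{(a)}\mathfrak a^{qn+1}.$$

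Let $n\in B(e)$. Lemma 5.1(1) gives $(\mathfrak a^n)^{[q]}\not\subseteq D^{(e+a)}(\mathfrak a^{n+1})^{[q]}$. Therefore
$$\mathfrak a^{qn+1}\not\subseteq D^{(e+a)}(\mathfrak a^{n+1})^{[q]}.$$
By (2.1) and (2.3), $qn+i\in B(e+a)$ for some $i$ with $1\le i\le r(q-1)$.

Suppose $0$ is a root. Apply this to a sequence of jumps tending to $0$ in $\mathbb Z_p$, and pass to a subsequence with $i$ constant. Then the positive integer $i$ is a root, contradicting (4). ∎

This also completes the proof of Theorem 1.

**Remark 5.4 (sharpness).** Let $\mathfrak a=(x_1,\dots,x_r)$. In $\mathbb F_p[x_1,\dots,x_r]$ we have $r(p^e-1)\in B(e)$, so $-r$ is a root.

Now let $R=\mathbb F_p[x_1,\dots,x_r]/(x_1^{p^h},\dots,x_r^{p^h})$. The constant-term map satisfies (1.1), so $h(R)\le h$. For $e\ge h$ we have $D^{(e)}=\operatorname{End}_{\mathbb F_p}(R)$, and hence $B(e)=\{r(p^h-1)\}$. So $r(p^h-1)$ is a root, and Theorem 2 forces $h(R)=h$. The upper bound is therefore attained for all $p$, $r$ and $h$.

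## 6. The strongly F-regular example

Frobenius pushforwards of hypersurfaces $uv=g$ were studied in [AK], and symbols of differential operators were used to obstruct FFRT in [Ma]. Here we show that if $n$ is not a jump, there is an operator on $\mathbb P^1$ whose symbol vanishes at the points $\rho_i$. For suitable $n$ it has too many zeros.

Keep the notation of Theorem 3. Put $S=k[x,y]$ and $g=\prod_i(x-\rho_iy)$. Substituting $v=g/u$ identifies
$$R=\bigoplus_{j\ge0}Su^j\ \oplus\ \bigoplus_{j>0}g^jS\,u^{-j}\ \subseteq\ S[u,u^{-1}]. \tag{6.1}$$
In particular, $R$ and $R\otimes_kR$ are domains.

**Lemma 6.1.** *The rings $R$ and $R\otimes_kR$ are strongly F-regular.*

*Proof.* We use the criterion of [HH, Theorem 3.3]. A domain $A$ is strongly F-regular if it has an element $w\ne0$ such that $A_w$ is regular and some $A$-linear map $F^e_*A\to A$, with $e\geq1$, sends $w$ to $1$.

Choose $q=p^e>d$. Let $\varphi_0:F^e_*S\to S$ be the coordinate of $x^d$ in the monomial basis. Then $\varphi_0(g)=1$. Define
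$$\varphi(su^{1+jq})=\varphi_0(gs)u^j,\qquad \varphi(su^i)=0\ \text{ if }i\not\equiv1 \pmod q.$$
If $j<0$ and $su^{1+jq}\in R$, then $gs\in g^{-jq}S$, so $\varphi_0(gs)\in g^{-j}S$. Thus $\varphi$ is an $R$-linear map $F^e_*R\to R$, and $\varphi(u)=1$.

Since $R_u=S[u,u^{-1}]$ is regular, the criterion applies to $R$. For $R\otimes_kR$, use $\varphi\otimes\varphi$ and $w=u\otimes u$. ∎

Call a finite or infinite string of base-$p$ digits *good* if no three consecutive digits are equal.

**Proposition 6.2.** *Let $0\le n<q=p^e$. If the $e$-digit base-$p$ expansion of $n$, including leading zeros, is good, then $n\in B_{(u)}(e)$.*

*Proof.* Put $b=q-1-n$. Its $e$-digit expansion is also good. Let $w\le q$ be a power of $p$, and let $\beta$ be the remainder of $b$ modulo $w$. Then
$$\min(\beta+1,\ w-\beta)\ge w/p^3. \tag{6.2}$$
This is trivial for $w\le p^3$. Otherwise it holds because the top three of the $\log_pw$ digits of $\beta$ are neither all $0$ nor all $p-1$.

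Suppose $n$ is not a jump. Then $\delta(u^{n+1})=u^n$ for some $\delta\in D^{(e)}_R$.

*Step 1. An operator on $\mathbb P^1$.*

For $s\in S$, let $\theta(s)$ be the coefficient of $u^n$ in $\delta(su^{n+1})$. Then $\theta:S\to S$ is $S^q$-linear, and $\theta(1)=1$.

If $s\in g^bS$, then $su^{-b}\in R$, so $\delta(su^{n+1})=u^q\delta(su^{-b})\in u^qR$. By (6.1), the coefficient of $u^n$ in an element of $u^qR$ lies in $g^{q-n}S$. Therefore
$$\theta(g^bS)\subseteq g^{b+1}S.$$
Since $g$ is homogeneous, the degree-zero component of $\theta$ has all of these properties. Replace $\theta$ by that component.

Extend $\theta$ to localizations of $S$ by $\theta(s/z^q)=\theta(s)/z^q$. Put $t=x/y$ and $\gamma=\prod_i(t-\rho_i)$. Taking degree-zero parts, we obtain a nonzero $k$-linear operator $\theta$ on $k[t,t^{-1}]$. It commutes with $t^q$, preserves both $k[t]$ and $k[t^{-1}]$, and satisfies
$$\theta(\gamma^bk[t])\subseteq\gamma^{b+1}k[t]. \tag{6.3}$$

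*Step 2. An upper bound for the degree of the symbol.*

For an operator $\eta$, put $\nabla\eta=\eta t-t\eta$. For a power $w$ of $p$,
$$\nabla^w\eta=\eta t^w-t^w\eta,\qquad\nabla^{w-1}\eta=\sum_{j=0}^{w-1}t^{w-1-j}\,\eta\,t^j. \tag{6.4}$$
If $\eta$ is $k$-linear, the same formulas hold with $t-\rho_i$ in place of $t$.

In particular $\nabla^q\theta=0$. Let $m$, with $0\le m<q$, be largest with $\nabla^m\theta\ne0$. The operator $\nabla^m\theta$ commutes with $t$ and preserves $k[t]$. So it is multiplication by a nonzero polynomial $\sigma\in k[t]$.

We have $\eta t^{-1}-t^{-1}\eta=-t^{-1}(\nabla\eta)t^{-1}$. Hence the $m$-fold commutator of $\theta$ with $t^{-1}$ is multiplication by $(-1)^mt^{-2m}\sigma$. This operator preserves $k[t^{-1}]$, so
$$\deg\sigma\le2m. \tag{6.5}$$

*Step 3. A lower bound for the vanishing of the symbol.*

Let $w$ be the power of $p$ with $w\le m+1<pw$. Then $w\le q$. Let $\beta$ be the remainder of $b$ modulo $w$, and put $\eta=\nabla^{m+1-w}\theta$.

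The operator $\eta$ preserves $k[t]$ and satisfies (6.3), because $\nabla$ preserves both properties. Also $\nabla^w\eta=0$, so $\eta$ commutes with $t^w$, and hence with every $w$-th power in $k[t]$.

Fix $i$ and put $s=t-\rho_i$. The polynomial $P=s^{b-\beta}(\gamma/s)^q$ is a $w$-th power. For $j\ge\beta$ we have $Ps^j\in\gamma^bk[t]$, so
$$P\,\eta(s^j)=\eta(Ps^j)\in s^{b+1}k[t].$$
Since $\gamma/s$ is prime to $s$, it follows that $\eta(s^j)\in s^{\beta+1}k[t]$ for $j\ge\beta$.

By (6.4),
$$\sigma=(\nabla^{w-1}\eta)(1)=\sum_{j=0}^{w-1}s^{w-1-j}\,\eta(s^j).$$
The terms with $j<\beta$ are divisible by $s^{w-\beta}$. The terms with $j\ge\beta$ are divisible by $s^{\beta+1}$. By (6.2), $\sigma$ vanishes to order at least $w/p^3$ at each of the $d$ points $\rho_i$. Therefore
$$\deg\sigma\ \ge\ dw/p^3\ \ge\ 2pw\ >\ 2m,$$
contradicting (6.5). ∎

**Proof of Theorem 3.** Strong F-regularity is Lemma 6.1.

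Let $K\subseteq\mathbb Z_p$ be the set of $p$-adic integers with good digit strings. We claim that
$$K+K=\mathbb Z_p. \tag{6.6}$$
Given $\xi\in\mathbb Z_p$, choose the digits $\alpha_i,\alpha'_i$ of two summands successively. For even $i$, choose $\alpha_i\ne\alpha_{i-1}$, with $\alpha_0$ arbitrary. For odd $i$, choose $\alpha'_i\ne\alpha'_{i-1}$. In each case, choose the other digit so that the sum, including the carry, has the same $i$-th digit as $\xi$. Both resulting strings are good, which proves (6.6). In particular, there are uncountably many infinite good strings.

*(a)* By Proposition 6.2, the $e$-digit truncation of any $\alpha\in K$ lies in $B_{(u)}(e)$. Hence $K\subseteq\operatorname{BSR}((u))$.

Likewise, if $\lambda=\sum_{i\ge1}\varepsilon_ip^{-i}$ has a good digit string, then $\sum_{i=1}^e\varepsilon_ip^{e-i}\in B_{(u)}(e)$ for every $e$. So $\lambda$ is a differential threshold. Both sets are therefore uncountable.

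*(b)* We use a Thom–Sebastiani argument; compare [TXZ] for regular rings. Since $k$ is perfect, $(R\otimes_kR)^q=R^q\otimes_kR^q$ for $q=p^e$. Since $R$ is finitely presented over $R^q$, it follows that
$$D^{(e)}_{R\otimes_kR}=D^{(e)}_R\otimes_kD^{(e)}_R.$$

Let $n_1,n_2\in B_{(u)}(e)$, and put $J_i=D^{(e)}_Ru^{n_i+1}$. The ideal $J_1\otimes R+R\otimes J_2$ is stable under $D^{(e)}_{R\otimes_k R}$ and contains $\mathfrak b^{n_1+n_2+1}$. It does not contain $u^{n_1}\otimes u^{n_2}\in\mathfrak b^{n_1+n_2}$, because this element has nonzero image in $R/J_1\otimes_kR/J_2$.

So $n_1+n_2\in B_{\mathfrak b}(e)$. Taking $p$-adic limits and using (6.6), we get
$$\operatorname{BSR}(\mathfrak b)\supseteq K+K=\mathbb Z_p.\qquad∎$$

A strongly F-regular domain $A$ is $D_A$-simple: if $\varphi:F^e_*A\to A$ sends a given nonzero element to $1$, then so does $F^e\circ\varphi\in D^{(e)}_A$. Since $0\in\operatorname{BSR}(\mathfrak b)$, Theorem 3(b) answers [JNQ, Question 4.22] in the negative.
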